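\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Int}{Int}

\title{Arcs, regions and crossings of a tangle via compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reidemeister moves relate the arcs, semiarcs, regions and crossings of different diagrams of a tangle in a thickened surface. I.~Nikonov showed that the universal labels of these elements are the isotopy classes of certain paths, called probes. Except in the case of arcs, his argument rests on the homotopy type of the space of unknotted probes, and through it on the Smale conjecture.

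We give one short proof for all four kinds of elements, using only isotopy extension and general position. Instead of straightening a family of probes, we compress the tangle into a collar of the boundary, where an ambient isotopy merely moves its diagram around the surface.
\end{abstract}

\section{Introduction}

A knot in a thickened surface $F\times I$ acquires arcs, regions and crossings only when it is projected to $F$. Yet these elements can be followed through Reidemeister moves, and colorings, parities and indices all depend on doing so. One therefore expects them to have a meaning that does not refer to a projection.

Paths from the knot to a base point appear in the knot quandle of Joyce~\cite{Joyce} and Matveev~\cite{Matveev}, and pairs of paths appear in the topological biquandle of Horvat~\cite{Horvat}. Classes of crossings were described through $\pi_1(F)$ in~\cite{Ntribe}. The general answer is due to Nikonov~\cite{N}, who attaches to each kind of element a kind of embedded path, called a probe:
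\begin{itemize}
\item an arc probe joins the tangle to $F\times1$;
\item a region, semiarc or crossing probe is an unknotted path from $F\times0$ to $F\times1$ with no, one or two points on the tangle, respectively. In the last case it is framed between the two points.
\end{itemize}
The main result of that paper~\cite[Theorems 3--10]{N} says that \emph{for each kind of element, probes up to isotopy form the universal $h$-coinvariant, and their orbits under the motion group form the universal invariant}.

The essential step is to turn an isotopy of a tangle with a probe into a sequence of Reidemeister moves under which a given element survives. In~\cite{N} this is done by deforming the family of probes into a family of vertical ones. Arc probes can simply be shortened. For regions one uses that the space of unknotted probes is homotopy equivalent to the space of vertical ones~\cite[Section 2.2]{N}. For $F\ne S^2$ this is derived from the homotopy type of the diffeomorphism groups of thickened surfaces, hence from Hatcher's theorem on incompressible surfaces~\cite{Hatcher76} and his proof of the Smale conjecture~\cite{Hatcher83}. The sphere has a separate argument, and semiarcs and crossings are treated by analogy. We know of no other proof.

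Our observation is that the family of probes need not be deformed at all, since a coinvariant depends only on the path of tangles. Extend the isotopy to an ambient one, $H_t$, that preserves vertical lines near $F\times1$. Let $s_\lambda$ compress $F\times I$ upwards along vertical lines, and consider the rectangle of tangles
\[
(t,\lambda)\longmapsto H_t\,s_\lambda(T).
\]
One side is the given isotopy, and each of the other three has an evident vertical probe. This works at once for all four kinds of elements, for every $F$, and for tangles with endpoints.

Pushing a link into a ball or a collar on which a diffeomorphism is standard is an old device, akin to the Alexander trick. What we add is its use in place of the theory of probe spaces. The definitions and the two theorems below are Nikonov's. So are the idea of making a single probe vertical and the formula for the universal map, and our twisting is a continuous form of his wrapping of a crossing. We use no result of~\cite{N}.

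Section~\ref{sect:diagram} fixes the definitions concerning diagrams. Section~\ref{sect:probe} introduces probes and relates vertical probes to Reidemeister moves. The compression argument is in Section~\ref{sect:compression}, and the theorems are deduced in Section~\ref{sect:universality}. Section~\ref{sect:further} lists two questions.

\section{Diagram}\label{sect:diagram}

\subsection{Tangles and isotopies}

We work in the smooth category. Let $F$ be a compact connected oriented surface with a Riemannian metric, let $I=[0,1]$, and let $p\colon F\times I\to F$ be the projection. Fix a finite set $Y\subset\partial F\times(0,1)$ on which $p$ is injective.

\begin{definition}
A \emph{tangle} is a compact oriented $1$-submanifold $T\subset F\times(0,1)$ that meets $\partial F\times I$ transversally in $\partial T=Y$. It is \emph{generic} if $p|_T$ is an immersion whose only multiple points are transverse double points. A generic tangle has a diagram.

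An isotopy of tangles $f=(T_t)_{t\in[0,1]}$ is \emph{generic} if $T_t$ is generic except at finitely many interior moments, at each of which the projection passes transversally through one singularity: an ordinary cusp, a simple tangency or a triple point.
\end{definition}

Near such a moment the diagram changes, up to isotopy, by a Reidemeister move in an arbitrarily small disc around the singular point.

Homotopies of isotopies always have fixed ends. Ambient isotopies start at the identity and are fixed on $\partial F\times I$, but may move $F\times\partial I$. We use two classical facts.
\begin{itemize}
\item \emph{Isotopy extension} (\cite[Chapter 8]{Hirsch}, \cite{Palais}). An isotopy of a tangle extends to an ambient isotopy, smoothly in any additional parameter. The same holds for an arc in $\Int F\times I$ each of whose ends stays either in the interior or transversally on $F\times\partial I$.
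\item \emph{General position} (see~\cite{Q}, \cite[Section 2]{BDMS}). Every tangle can be approximated by a generic one. Every isotopy with generic ends can be approximated by a generic isotopy with the same ends, which is then homotopic to it.
\end{itemize}

Let $\mathfrak T_h$ be the groupoid whose objects are generic tangles and whose morphisms are homotopy classes of isotopies.

\begin{remark}
This groupoid also has a combinatorial description. Two generic isotopies with the same ends are homotopic exactly when their sequences of moves differ by isotopy, cancellation of inverse moves, commutation of distant moves, and the cycles of moves around five singularities of codimension~$2$. These are the quadruple point, tangent triple point, cubic tangency, intersected cusp and ramphoidal cusp. This two-parameter form of Reidemeister's theorem comes from David's classification~\cite{David}; see~\cite[Section 3]{FK}. It serves only to restate the definitions in terms of diagrams, and no proof below uses it.
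\end{remark}

\subsection{Diagram elements}

\begin{definition}
Let $T$ be generic. Its \emph{crossings} are the double points of $p(T)$, and its \emph{regions} are the components of $F\setminus p(T)$. Its \emph{semiarcs} are the components that remain when both preimages of every crossing are removed from $T$. Its \emph{arcs} are those that remain when only the lower preimages are removed.
\end{definition}

From now on we fix one of the four kinds, and write $\mathcal F(T)$ for the set of elements of that kind.

A generic isotopy $f$ from $T$ to $T'$ defines a relation $\mathcal F(f)$ between $\mathcal F(T)$ and $\mathcal F(T')$. An isotopy of the diagram acts by the obvious bijection. A Reidemeister move relates two elements if they share a point outside the disc of the move. In general these relations are composed. In particular, the three crossings of a third move are related to nothing. We write $e'\in\mathcal F(f)(e)$ if $e$ is related to $e'$.

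\subsection{Invariants and coinvariants}

\begin{definition}
An \emph{$h$-coinvariant} of $\mathcal F$ is a functor $\mathcal G$ from $\mathfrak T_h$ to sets, together with maps $h\colon\mathcal F(T)\to\mathcal G(T)$ such that
\begin{equation}\label{eq:coinvariant}
h(e')=\mathcal G(f)(h(e))\quad\text{whenever $f$ is generic and } e'\in\mathcal F(f)(e).
\end{equation}
It is an \emph{invariant} if every $\mathcal G(f)$ is an identity map.

An $h$-coinvariant (invariant) $(\mathcal U,\eta)$ is \emph{universal} if every $h$-coinvariant (invariant) $(\mathcal G,h)$ admits exactly one natural transformation $\phi\colon\mathcal U\Rightarrow\mathcal G$ with $h=\phi\circ\eta$.
\end{definition}

These are the single-valued $h$-coinvariants and invariants of~\cite{N}, because an invertible relation is a bijection.

\section{Probe}\label{sect:probe}

\subsection{The probe functor}

\begin{definition}
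A \emph{probe} of a tangle $T$, generic or not, is an embedded arc $\gamma\subset\Int F\times I$ that is nowhere tangent to $T$, meets $F\times\partial I$ only at endpoints and transversally, and is of one of the following kinds.
\begin{itemize}
\item An \emph{arc probe} runs from a point of $T$, its \emph{foot}, to $F\times1$, and has no other point on $T$.
\item A \emph{region, semiarc} or \emph{crossing probe} runs from $F\times0$ to $F\times1$ and has $0$, $1$ or $2$ points on $T$, respectively. It is unknotted: when $T$ is ignored, it is isotopic to a segment $x\times I$.
\end{itemize}
A crossing probe also has a \emph{framing}, taken up to homotopy. This is a field of normal lines along the \emph{middle part} of $\gamma$, between its two points on $T$, which at these points is given by the tangent line of $T$.
\end{definition}

\begin{remark}
In~\cite{N} a probe crosses a tubular neighborhood of $T$ in meridian discs, and an arc probe stops on the boundary of this neighborhood. By uniqueness of tubular neighborhoods this gives the same isotopy classes. The framing there is a vector field. It is recovered from our line field by the orientation of $T$ at the overcrossing end.
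\end{remark}

All probes below are of the kind corresponding to $\mathcal F$. Let $\mathscr F(T)$ be the set of isotopy classes of probes of the fixed tangle $T$. An \emph{isotopy of pairs} is a smooth family $(T_t,\gamma_t)$ in which $\gamma_t$ is a probe of $T_t$.

\begin{lemma}\label{lem:transport}
An isotopy $f=(T_t)$ induces a bijection $f_*\colon\mathscr F(T_0)\to\mathscr F(T_1)$ such that $f_*[\gamma_0]=[\gamma_1]$ for every isotopy of pairs $(T_t,\gamma_t)$. These bijections make $\mathscr F$ a functor on $\mathfrak T_h$.
\end{lemma}

\begin{proof}
Extend $f$ to an ambient isotopy $K_t$ and put $f_*[\gamma]=[K_1\gamma]$. For an isotopy of pairs, $K_1K_t^{-1}\gamma_t$ is an isotopy of probes of $T_1$ from $K_1\gamma_0$ to $\gamma_1$. This proves the stated property, which implies independence of $K_t$ and compatibility with concatenation. A homotopy $f^s$ extends to a family $K^s_t$, and $K^s_1\gamma$ is an isotopy of probes of $T_1$. Hence $f^0_*=f^1_*$.
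\end{proof}

\subsection{Vertical probes}

A probe is \emph{vertical} if it is contained in some $x\times I$. We then say that it lies \emph{over} $x$. Suppose that a vertical crossing probe meets $T$ at heights $a<b$. Its framing projects to a path of lines in the tangent plane of $F$ at $x$. Choose their angles $\alpha(z)$, $z\in[a,b]$, continuously, and put
\[
\theta=\alpha(b)-\alpha(a).
\]
The tangle determines $\theta$ modulo $\pi$, and the framings correspond bijectively to the values in this class. The two strands have transverse projections exactly when $\theta\notin\pi\mathbb Z$.

\begin{definition}
A probe is \emph{standard} if it is vertical and, in the crossing case, $0<\theta<\pi$.
\end{definition}

A tangle has at most one standard probe over a given point. If $T$ is generic, a standard probe over $x$ \emph{marks} an element: the region, semiarc or crossing at $x$, or the arc containing its foot. Every $e\in\mathcal F(T)$ is marked by some standard probe $\gamma_e$, and any two choices are isotopic by sliding within $e$. So we have maps
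\[
\eta\colon\mathcal F(T)\to\mathscr F(T),\qquad \eta(e)=[\gamma_e].
\]

\begin{lemma}\label{lem:twist}
1. A pair with a vertical probe is isotopic to a pair with a standard probe.

2. Suppose that all probes in an isotopy of pairs lie over one point $x$, and that the first and last are standard. Then the isotopy is homotopic to an isotopy of pairs in which all probes are standard.
\end{lemma}

\begin{proof}
Only crossing probes need an argument. Take a complex coordinate $w$ centered at $x$, oriented and isometric at $x$. Let $\chi$ be a cutoff function with small support that equals $1$ near $0$. For a pair with intersection heights $a<b$ and for $c\in\mathbb R$, put
\[
W^c(w,z)=\Bigl(w\exp\Bigl(ic\,\chi(|w|)\frac{z-a}{b-a}\Bigr),\,z\Bigr).
\]
This diffeomorphism of $F\times I$ fixes $x\times I$ and changes $\theta$ to $\theta+c$. For the first statement, let $c$ run from $0$ to $\pi/2-\theta$. For the second, put $c_t=(1-t)\theta_0+t\theta_1-\theta_t$, so that $c_0=c_1=0$. Applying $W^{sc_t}$, $s\in[0,1]$, to the pair at time $t$ gives the homotopy.
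\end{proof}

\begin{lemma}\label{lem:stable}
A standard probe can be made to follow any $C^1$-small perturbation of the tangle while remaining standard. The same holds for an isotopy of pairs with standard probes, the end probes being kept if the end tangles are.
\end{lemma}

\begin{proof}
Leave a region probe in place. Draw an arc or semiarc probe through the perturbed position of its point on the tangle. Draw a crossing probe over the transverse double point given by the implicit function theorem. No new intersections with the tangle appear. Indeed, near the old ones $p$ remains injective on each strand, because the strand is not vertical there, and the rest of the tangle is at a positive distance from the probe. All this is smooth and uniform in a compact family.
\end{proof}

\begin{proposition}\label{prop:existence}
Every pair $(T,\gamma)$ is isotopic to a pair $(T',\gamma_e)$ with $T'$ generic and $e\in\mathcal F(T')$.
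\end{proposition}

\begin{proof}
When $T$ is ignored, $\gamma$ is isotopic to a vertical arc. For an arc probe, shrink it to a short piece at its upper end and set this piece upright. The other probes are unknotted by definition. Extend this isotopy to an ambient one and let it carry $T$ along. Then apply Lemma~\ref{lem:twist}, and make the tangle generic using Lemma~\ref{lem:stable}.
\end{proof}

Let $f=(T_t)$ be an isotopy with generic ends, and let $e_i\in\mathcal F(T_i)$, $i=0,1$. We say that $f$ \emph{carries $e_0$ to $e_1$} if there is an isotopy of pairs $(T_t,\gamma_t)$ with standard probes such that $\gamma_i$ marks $e_i$.

\begin{lemma}\label{lem:moves}
1. If $f$ is generic and $e_1\in\mathcal F(f)(e_0)$, then $f$ carries $e_0$ to $e_1$.

2. If $f$ carries $e_0$ to $e_1$, then $f$ is homotopic to a generic isotopy $f'$ with $e_1\in\mathcal F(f')(e_0)$.
\end{lemma}

\begin{proof}
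1. During each move, keep the probe at a point that the two related elements share outside the disc of the move. Between moves, let it follow the diagram and slide within its element to the point needed next.

2. Perturb $f$ to a generic isotopy $f'$, keeping standard probes by Lemma~\ref{lem:stable}. A standard region, semiarc or crossing probe never lies over a singular point, since over it the projection has no branch, one regular branch, or two transverse branches. An arc probe may lie over the singular point at one of the finitely many singular moments. In that case slide its foot slightly along the tangle at the nearby times. This takes the probe off the singular point, because the tangle is not vertical at the foot.

Now choose the disc of each move so small that it misses the probe. The elements marked just before and just after the move then share a point outside the disc. Between moves the marked element follows the isotopy of the diagram.
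\end{proof}

\section{Compression}\label{sect:compression}

The following statement is the substance of the theorems.

\begin{proposition}\label{prop:main}
Let $f$ be an isotopy between generic tangles $T_0$ and $T_1$, and let $e_i\in\mathcal F(T_i)$. Then $f_*\eta(e_0)=\eta(e_1)$ if and only if $f$ is homotopic to a generic isotopy $f'$ with $e_1\in\mathcal F(f')(e_0)$.
\end{proposition}

We need isotopy extension with a condition near the set $Z=(F\times1)\cup(\partial F\times I)$.

\begin{lemma}\label{lem:extension}
Let $(T_t,\gamma_t)$ be an isotopy of pairs with $\gamma_0$ and $\gamma_1$ vertical. There are an ambient isotopy $H_t$, an isotopy $g_t$ of $F$ and a neighborhood $U$ of $Z$ such that
\[
H_t(T_0)=T_t,\qquad H_1(\gamma_0)=\gamma_1,\qquad p\circ H_t=g_t\circ p\ \text{ on }U.
\]
\end{lemma}

\begin{proof}
A thin collar $F\times[1-\varepsilon,1]$ misses every $T_t$ and meets every $\gamma_t$ in a graph $z\mapsto(x_t(z),z)$. Replace $x_t(z)$ by $x_t(\rho(z))$, where $\rho$ is a self-map of $[1-\varepsilon,1]$ equal to the identity near $1-\varepsilon$ and to $1$ near $1$. This keeps $\gamma_0$ and $\gamma_1$, and makes all $\gamma_t$ vertical near $F\times1$.

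The rest is the usual construction. The point $x_t(1)$ and the projections of short end segments of $T_t$ are disjoint and embedded in $F$. Extend their velocities to a vector field $u_t$ on $F$ vanishing on $\partial F$. We look for a field $v_t$ on $F\times I$, zero on $\partial F\times I$ and tangent to $F\times\partial I$, such that
\begin{itemize}
\item $\partial_t+v_t$ is tangent to the traces of $T_t$ and $\gamma_t$ in $F\times I\times[0,1]$;
\item $dp(v_t)=u_t$ near $Z$.
\end{itemize}
These conditions are convex, so by a partition of unity it suffices to satisfy them locally. Near $Z$ take the horizontal lift of $u_t$, adding near $Y$ a vertical field that extends the vertical velocity of $T_t$. Near a point of $T_t\cap\gamma_t$ the two curves are not tangent, so they lie on two axes of a coordinate system depending smoothly on $t$. There take the velocity of this coordinate system. Near any other point at most one curve is present, and we extend its velocity.

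Let $H_t$ and $g_t$ be the flows of $v_t$ and $u_t$. Then $H_t$ takes $(T_0,\gamma_0)$ to $(T_t,\gamma_t)$, and it respects framings by continuity in $t$. Since $H_t$ preserves the compact set $Z$, a small neighborhood $U$ of $Z$ stays where $dp(v_t)=u_t$. This gives the last equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Sufficiency follows from Lemma~\ref{lem:transport} and the first part of Lemma~\ref{lem:moves}.

Suppose that $f_*\eta(e_0)=\eta(e_1)$. Put $\gamma_i=\gamma_{e_i}$, and let $\gamma_0$ lie over $x_0$. Drag $\gamma_0$ along $f$, and then isotope it to $\gamma_1$ with $T_1$ fixed. This is an isotopy of pairs whose path of tangles is homotopic to $f$. Take $H_t$, $g_t$ and $U$ from Lemma~\ref{lem:extension}. After shrinking $U$ we may assume that
\[
U=(F\times(1-\varepsilon,1])\cup(N\times I),
\]
where $N$ is an open collar of $\partial F$.

Choose a smooth function $\beta$ on $F$ that is zero on $\partial F$ and positive elsewhere. Let $s_\lambda$, $\lambda\ge0$, be the flow of the vertical field
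\[
\beta(x)\,z(1-z)\,\partial_z .
\]
It moves points upwards along vertical lines, so
\begin{equation}\label{eq:compression}
p\circ s_\lambda=p,\qquad s_\lambda(\gamma_0)\subset\gamma_0 .
\end{equation}
The part of $T_0$ outside $N\times I$ is a compact subset of $\Int F\times(0,1)$. Hence $s_L(T_0)\subset U$ for some large $L$.

Consider the rectangle of tangles $H_ts_\lambda T_0$, where $0\le t\le1$ and $0\le\lambda\le L$:
\[
\xymatrix@C=6pc{
s_LT_0\ar[r]^{H_ts_LT_0} & H_1s_LT_0\ar[d]^{H_1s_\lambda T_0}\\
T_0\ar[u]^{s_\lambda T_0}\ar[r]_{H_tT_0} & T_1 .
}
\]
It shows that $f$ is homotopic to the path along the left, top and right sides. We put standard probes on these three sides.

1. On the left side the diagram does not change, and the probes $s_\lambda\gamma_0$ are standard by~\eqref{eq:compression}.

2. On the top side we have $p\circ H_t\circ s_L=g_t\circ p$ on $T_0$, since $s_LT_0\subset U$. So the tangles are generic, and their diagram is simply moved by $g_t$. Take the standard probes over $g_t(x_0)$. The first of them is $s_L\gamma_0$.

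3. On the right side take the probes $H_1s_\lambda\gamma_0$, with $\lambda$ running from $L$ to $0$. By~\eqref{eq:compression} they are contained in $H_1\gamma_0=\gamma_1$. So they are vertical and lie over one point. This point is $g_1(x_0)$, because $(x_0,1)\in U$.

The last of these probes is $\gamma_1$. The first, $H_1s_L\gamma_0$, is standard too. Indeed, in the crossing case the middle part of $s_L\gamma_0$ lies in $U$, as its ends do. So $H_1$ changes the projected framing by the single orientation-preserving linear map $d_{x_0}g_1$, and such a map preserves the condition $0<\theta<\pi$. Hence $H_1s_L\gamma_0$ is the probe with which the top side ends. By Lemma~\ref{lem:twist}, a homotopy of the right side makes all its probes standard.

Thus $f$ is homotopic to an isotopy that carries $e_0$ to $e_1$. It remains to apply the second part of Lemma~\ref{lem:moves}.
\end{proof}

\begin{remark}
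On the top side, the arcs $H_ts_L\gamma_0$ may move in a complicated way below the collar. They do so away from the tangle, and we discard them. This is why no information on the topology of the space of probes is needed, and why the proof yields none.
\end{remark}

\section{Universality}\label{sect:universality}

\begin{theorem}\label{thm:coinvariant}
For arcs, semiarcs, regions and crossings, the pair $(\mathscr F,\eta)$ is the universal $h$-coinvariant of $\mathcal F$.
\end{theorem}

\begin{proof}
It is an $h$-coinvariant by Lemma~\ref{lem:transport} and Proposition~\ref{prop:main}. Let $(\mathcal G,h)$ be any $h$-coinvariant. By Proposition~\ref{prop:existence}, every class in $\mathscr F(T)$ has the form $f_*\eta(e)$ for some morphism $f\colon T'\to T$ and some $e\in\mathcal F(T')$. A natural transformation $\phi$ with $\phi\circ\eta=h$ must therefore be given by
\begin{equation}\label{eq:phi}
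\phi(f_*\eta(e))=\mathcal G(f)(h(e)).
\end{equation}
This proves uniqueness.

We check that~\eqref{eq:phi} defines a map. Suppose that $(f_0)_*\eta(e_0)=(f_1)_*\eta(e_1)$. By Proposition~\ref{prop:main}, the morphism $f_1^{-1}\circ f_0$ is represented by a generic isotopy that relates $e_0$ to $e_1$. Then~\eqref{eq:coinvariant} gives $h(e_1)=\mathcal G(f_1^{-1}\circ f_0)(h(e_0))$, that is,
\[
\mathcal G(f_0)(h(e_0))=\mathcal G(f_1)(h(e_1)).
\]
Taking $f=\mathrm{id}$ in~\eqref{eq:phi} gives $\phi\circ\eta=h$. Replacing $f$ by $k\circ f$ gives $\phi\circ k_*=\mathcal G(k)\circ\phi$ for every morphism $k$.
\end{proof}

Let $\mathscr F^w(T)$ be the set of isotopy classes of pairs $(T',\gamma)$ with $T'$ isotopic to $T$. For $e\in\mathcal F(T)$, let $\eta^w(e)$ be the class of $(T,\gamma_e)$. A \emph{motion} of $T$ is an ambient isotopy $K_t$ with $K_1(T)=T$ as an oriented tangle. The motion group~\cite{Goldsmith} acts on $\mathscr F(T)$ by $[\gamma]\mapsto[K_1\gamma]$.

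\begin{theorem}\label{thm:invariant}
For arcs, semiarcs, regions and crossings, $\mathscr F^w(T)$ is the set of orbits of the motion group in $\mathscr F(T)$, and $(\mathscr F^w,\eta^w)$ is the universal invariant of $\mathcal F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transport} and the definition of $f_*$, the maps $\mathscr F(T)\to\mathscr F^w(T)$ are onto. Moreover, classes $\xi\in\mathscr F(T)$ and $\xi'\in\mathscr F(T')$ have the same image exactly when $\xi'=f_*\xi$ for some $f\colon T\to T'$. For $T'=T$ these maps $f_*$ are the ones induced by motions, which proves the first claim. It also follows, by Theorem~\ref{thm:coinvariant}, that $(\mathscr F^w,\eta^w)$ is an invariant.

Let $(\mathcal G,h)$ be any invariant. The transformation $\phi$ of Theorem~\ref{thm:coinvariant} satisfies $\phi\circ f_*=\phi$ for all $f$, so it factors through $\mathscr F^w$. The resulting transformation is the only one that takes $\eta^w$ to $h$, since by Proposition~\ref{prop:existence} every class of pairs is a value of $\eta^w$.
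\end{proof}

\section{Further directions}\label{sect:further}

\begin{itemize}
\item Higher dimensions. An extension to $2$-knots is proposed in~\cite{N}. The rectangle of Section~\ref{sect:compression} makes sense in any dimension. What are the right substitutes for Lemmas~\ref{lem:twist} and~\ref{lem:moves} for double lines and triple points?
\item Other $3$-manifolds. Our compression uses the product structure of $F\times I$. Is there a similar argument for diagrams on a spine of a $3$-manifold?
\end{itemize}

\end{document}
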